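\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,palatino}
\usepackage[all]{xy}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Gm{\mathbb{G}_m}
\def\E{\mathcal{E}}
\def\ti{\mathrm{iso}}
\def\tm{\mathrm{mid}}
\def\tr{\mathrm{rig}}
\def\alg{\mathrm{alg}}
\def\loc{\mathrm{loc}}
\def\res{\mathrm{res}}
\def\inv{\mathrm{inv}}
\def\Hom{\mathrm{Hom}}
\def\Res{\mathrm{Res}}
\def\Br{\mathrm{Br}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}

\sectionfont{\centering\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\scshape
Comparing global Galois gerbes through induced tori
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
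\end{center}

\begin{abstract}
We give a short proof of the theorem of Kaletha and Ta\"ibi that compares the global Galois gerbes of Kottwitz and Kaletha. It rests on the observation that the pro-torus mediating between the two gerbes is a limit of induced tori.
\end{abstract}

\section{Introduction}

Two Galois gerbes are used to normalize the Langlands conjectures for inner forms of a quasi-split group. Let $F$ be a number field or a local field of characteristic zero, with absolute Galois group $\Gamma$. Kottwitz's gerbe $\E^\ti$ \cite{Kot} is given by a class $\xi^\ti\in H^2(\Gamma,\T^\ti)$, where $\T^\ti$ is a pro-torus. Kaletha's gerbe $\E^\tr$ \cite{KalRI,KalGRI} is given by a class $\xi^\tr\in H^2(\Gamma,P^\tr)$, where $P^\tr$ is a pro-finite group of multiplicative type.

For $p$-adic $F$, Kaletha \cite{KalRIBG} related the two by a morphism $\E^\tr\to\E^\ti$. To treat number fields, Kaletha and Ta\"ibi \cite{KT} introduced, both locally and globally, a pro-torus $\T^\tm$ and homomorphisms
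\[ \T^\ti\xrightarrow{\ c_\ti\ }\T^\tm\xleftarrow{\ c_\tr\ }P^\tr. \]
Their comparison theorem consists of the following assertions, in which $G$ is any affine algebraic $F$-group.

\begin{enumerate}
\item Both homomorphisms are injective, and $c_\ti$ has a left inverse. The classes $\xi^\ti$ and $\xi^\tr$ have the same image in $H^2(\Gamma,\T^\tm)$. Hence there is a gerbe $\E^\tm$ with morphisms $\E^\ti\to\E^\tm\leftarrow\E^\tr$.

\item The set $H^1_\alg(\E^\tm,G)$ and its maps to $H^1_\alg(\E^\ti,G)$ and $H^1_\alg(\E^\tr,G)$ do not depend on the choice of this gerbe and these morphisms.

\item Let $Z\subset G$ be a central torus, and let $(\E,D)$ be either $(\E^\ti,\T^\ti)$ or $(\E^\tr,P^\tr)$. Then the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
H^1(\E^\tm,Z\to G)\ar[r]\ar[d]&\Hom_F(\T^\tm,Z)\ar[d]\\
H^1(\E,Z\to G)\ar[r]&\Hom_F(D,Z)
}}
\end{equation}
is Cartesian, with surjective vertical arrows. This applies in particular when $G=Z$ is a torus.

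\item Over a number field, $H^1_\alg(\E^\tm,G)$ has canonical localization maps, and the maps in (2) commute with localization.

\item For a torus $T$, the group $H^1_\alg(\E^\tm,T)$ is described by pairs $(\lambda,\mu)$ of linear algebraic data, on which the maps in (2) are $\lambda$ and $\lambda-\mu$. Locally, $\E^\ti\to\E^\tm$ has a canonical left inverse, whose composition with $\E^\tr\to\E^\tm$ is the morphism of \cite{KalRIBG}. The two resulting morphisms $\E^\tr\to\E^\tm$ differ on cohomology by $\mu-N^\natural\mu$, where $N^\natural$ is the average over $\Gamma$. The localizations of a global pair satisfy $\sum_v\mu_v=0$.
\end{enumerate}

We give a new proof of this theorem. The applications to endoscopy that are derived from it in \cite[\S4]{KT} are not discussed here.

The proof in \cite{KT} works with tori indexed by a finite Galois extension and a finite set $S$ of places. It expresses one class through the Tate--Nakayama isomorphism for tori over rings of $S$-integers, expresses the other through an analogue for finite multiplicative groups, and matches the two by \cite[Lemma 3.2.5]{KalGRI}. Passing to the limit takes separate vanishing theorems for $H^1$. The left inverse of $c_\ti$ comes from a recursive construction along a tower of fields.

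We work directly in the limit and use one observation: \emph{every homomorphism from $\T^\tm$ to a torus factors through an induced torus}. This becomes visible on characters as soon as one finite place is discarded (Lemma \ref{lem:key}). The required vanishing of $H^1$ is then Hilbert's Theorem 90, and the equality of the two classes can be tested in Brauer groups. The Albert--Brauer--Hasse--Noether theorem makes this a local question, and locally it says that $q=-(-q)$ (Theorem \ref{thm:agree}). The left inverse of $c_\ti$ comes from Maschke's theorem.

Thus (1)--(4) are proved with no Tate--Nakayama computation and no cohomology of $S$-units. About the two given gerbes we use only the definition of the local classes and the existence of localization morphisms, without which (4) could not be stated; see Fact \ref{fct:classes}. The Tate--Nakayama isomorphisms for $\E^\ti$ and $\E^\tr$ appear only in (5), whose statement refers to them.

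Several ingredients are not new. The description of the character modules by functions on $\Gamma$ is in \cite[\S3.4]{KalGRI} and \cite[\S3.3]{KT}. The divisibility of the kernel of $X^*(c_\ti)$, which we use for the splitting, is used in \cite{KT} for the vanishing of $H^1$. The formal arguments in Lemma \ref{lem:coh}(c) and Fact \ref{fct:cart}, and the deduction of (5) from (3), follow \cite{KT}; we include their proofs. Determining a global class by its local components goes back to Tate \cite{Tate} and, for gerbes, to Langlands and Rapoport \cite{LR}. Our factorization property is the analogue for permutation lattices of Lazard's criterion for flatness \cite{Laz}.

Among recent work, Kang \cite{Kang} uses squares like \eqref{eq:square} to compute the cohomology of gerbes that receive a morphism from $\E^\tr$. Dillery \cite{Dil} studies the product of the two gerbes over function fields. We know of no earlier proof of the comparison theorem other than that of \cite{KT}.

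\tableofcontents

\section{The local and global character modules}

\subsection{The three modules}

Suppose that $F$ is a number field. Let $V$ be its set of places and let $\Lambda=\Z[V]_0$ be the group of finitely supported families of integers with sum zero. The rigid gerbe depends on the choice of a lift $\dot v$ to $\bar F$ of each $v\in V$, such that the union of the stabilizers $\Gamma_v$ of these lifts is dense in $\Gamma$. We fix such a choice. If $F$ is local, we let $V=\{v\}$ consist of its place and put $\Gamma_v=\Gamma$ and $\Lambda=\Z[V]=\Z$. In both cases $\Lambda_\Q=\Lambda\otimes\Q$.

For an abelian group $A$, let $C(A)$ be the group of locally constant functions $\Gamma\to A$, with $\Gamma$ acting by left translation. Averaging on the right,
\[ (e_vf)(\sigma)=\int_{\Gamma_v}f(\sigma\tau)\,d\tau, \]
is a $\Gamma$-equivariant idempotent on $C(\Q)$. All Haar measures have total mass one. Put
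\[ A_v=\begin{cases}
C(\Q)&\text{if $v$ is finite,}\\
\{f\in C(\Q)\mid |\Gamma_v|\,e_vf\in C(\Z)\}&\text{if $v$ is Archimedean.}
\end{cases} \]
The character modules of $\T^\ti$, $\T^\tm$ and $P^\tr$ are
\[ M^\ti\subset\bigoplus_v e_vA_v,\qquad M^\tm\subset\bigoplus_v A_v,\qquad M^\tr\subset\bigoplus_v A_v/C(\Z). \]
For local $F$ these inclusions are equalities. For global $F$ the first module is cut out by $\sum_v\int_\Gamma f_v=0$, and the other two by $\sum_vf_v=0$, in $C(\Q)$ and $C(\Q/\Z)$ respectively.

Let us check this against the original definitions, which are colimits over finite Galois extensions $E/F$. Let $V_E$ be the set of places of $E$ and $n_v$ the order of the image of $\Gamma_v$ in $\Gamma_{E/F}$. Kottwitz's module $M^\ti_E$ is $\Z[V_E]_0$ globally and $\Z[V_E]=\Z$ locally. It embeds in $M^\ti$ by
\begin{equation}\label{eq:embed}
m\mapsto f,\qquad f_v(\sigma)=m(\sigma\dot v|_E)/n_v .
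\end{equation}
The other two modules at level $E$ consist of functions $m(\sigma,w)$ on $\Gamma_{E/F}\times V_E$ supported on the pairs $(\sigma,\sigma\dot v|_E)$, and we put $f_v(\sigma)=m(\sigma,\sigma\dot v|_E)$. All transition maps then become inclusions. Apart from the sum conditions, and bounds on level, support and denominators that disappear in the colimit, the definitions require that $n_ve_vf_v$ be integral. (For $M^\tr$ this refers to a lift of $f_v$ of level $E$.) At a finite place this holds for large $E$, since $n_v$ becomes arbitrarily divisible. At an Archimedean place $n_v$ stabilizes at $|\Gamma_v|$. So the colimits are the modules above.

\subsection{The maps $M^\ti\leftarrow M^\tm\to M^\tr$}\label{sub:maps}

The homomorphisms $c_\ti$ and $c_\tr$ are dual to
\[ c^\ti(f)=(e_vf_v)_v,\qquad c^\tr(f)=(-f_v\bmod\Z)_v. \]
For global $F$, a subscript $v$ on a band, gerbe or class denotes the corresponding object over $F_v$. The localization homomorphisms, such as $\loc_v:\T^\tm_v\to\T^\tm_{F_v}$, are dual to $f\mapsto f_v|_{\Gamma_v}$ in all three cases. They commute with $c_\ti$ and $c_\tr$.

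The formulas for $c^\ti$ and $c^\tr$ make sense on all of $C(\Lambda_\Q)$, and the definitions give the following.

\begin{fct}\label{fct:preimage}
Inside $C(\Lambda_\Q)$, the module $M^\tm$ is the full preimage of $M^\ti$ under $c^\ti$, and also the full preimage of $M^\tr\subset C(\Lambda_\Q/\Lambda)$ under $c^\tr$.
\end{fct}

A \emph{lattice} is a discrete $\Gamma$-module that is free of finite rank over $\Z$. If $X$ is a lattice with dual $Y$, evaluation at $1\in\Gamma$ gives the Frobenius reciprocity isomorphism
\begin{equation}\label{eq:frob}
\Hom_\Gamma(X,C(A))=\Hom_\Z(X,A)=Y\otimes A.
\end{equation}

\begin{pro}\label{pro:rig}
The map $c^\tr:M^\tm\to M^\tr$ is onto, and every equivariant map from a lattice to $M^\tr$ lifts equivariantly to $M^\tm$.
\end{pro}
\begin{proof}
Both statements hold for $C(\Lambda_\Q)\to C(\Lambda_\Q/\Lambda)$, the second by \eqref{eq:frob}. The lifts lie in $M^\tm$ by Fact \ref{fct:preimage}.
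\end{proof}

For $a\in\Lambda$ put $a_E=\sum_va_v\,\dot v|_E\in M^\ti_E$. For $\sigma\in\Gamma_{E/F}$ let $1_\sigma$ be the characteristic function of its preimage in $\Gamma$. The function $e_v1_\sigma$ equals $1/n_v$ at those $\rho\in\Gamma$ with $\rho\dot v|_E=\sigma\dot v|_E$, and vanishes elsewhere. By \eqref{eq:embed}, the element $1_\sigma a\in C(\Lambda)\subset M^\tm$ therefore satisfies
\begin{equation}\label{eq:ciso}
c^\ti(1_\sigma a)=\sigma(a_E).
\end{equation}

\begin{pro}\label{pro:iso}
The map $c^\ti:M^\tm\to M^\ti$ has an equivariant section.
\end{pro}
\begin{proof}
For local $F$ the inclusion $M^\ti\subset M^\tm$ is a section. Let $F$ be global, and let $J\subset\Z[V_E]_0$ be the span of the elements \eqref{eq:ciso}. In $\Z[V_E]/J$ the places $\dot v|_E$ have a common image. This image is fixed by every $\Gamma_v$, hence by $\Gamma$. So all places of $E$ have the same image, which means that $J=\Z[V_E]_0$. As $E$ is arbitrary, $c^\ti$ is onto.

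Its kernel $W=\{f\in C(\Lambda_\Q)\mid e_vf_v=0\text{ for all }v\}$ is a $\Gamma$-stable $\Q$-subspace of $C(\Lambda_\Q)$. The latter is a sum of rational representations of finite groups, so it is semisimple. An equivariant projection $C(\Lambda_\Q)\to W$ restricts to a retraction $M^\tm\to W$, whose kernel maps isomorphically onto $M^\ti$.
\end{proof}

\subsection{Factoring through permutation lattices}

A \emph{permutation lattice} is a lattice with a $\Gamma$-stable basis. The corresponding tori are the \emph{induced} ones, that is, finite products of tori $\Res_{L/F}\Gm$ with $L/F$ finite. Consider the following property of a discrete $\Gamma$-module $M$.
\begin{itemize}
\item[(P)] For each finitely generated submodule $X\subset M$, the inclusion factors equivariantly as $X\to Q\to M$ with $Q$ a permutation lattice.
\end{itemize}
The map $Q\to M$ need not be injective, so (P) passes to direct summands. It also passes to direct sums and directed unions, and it survives restriction to a closed subgroup of $\Gamma$.

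\begin{lem}\label{lem:key}
The modules $M^\tm$ and $M^\ti$ have property (P).
\end{lem}
\begin{proof}
For a closed subgroup $H\subset\Gamma$, the module of right $H$-invariant functions in $C(\frac1n\Z)$ is a directed union of permutation lattices. So is $C(\Q)$. If $v$ is Archimedean, then
\[ A_v=e_vA_v\oplus(1-e_v)C(\Q). \]
The first summand is of the kind just described, with $H=\Gamma_v$ and $n=|\Gamma_v|$. The second is a direct summand of $C(\Q)$. Hence every $A_v$ has property (P).

For local $F$ we have $M^\tm=A_v$. For global $F$ choose a finite place $v_0$. Since $A_{v_0}$ is all of $C(\Q)$, the equation $\sum_vf_v=0$ can always be solved uniquely for $f_{v_0}$. Thus
\[ M^\tm\cong\bigoplus_{v\ne v_0}A_v. \]
Finally, $M^\ti$ is a direct summand of $M^\tm$ by Proposition \ref{pro:iso}.
\end{proof}

\section{Cohomology of the three gerbes}

\subsection{Generalities}

Let $D$ be an $F$-group of multiplicative type with countable character module. Write $X^*(D)$ as an increasing union of finitely generated submodules $X_n$, so that $D=\varprojlim D_n$. The group $D(\bar F)$ carries the inverse limit topology and surjects onto each discrete group $D_n(\bar F)$. Cohomology is continuous. The complex of cochains with values in $D$ is the limit of a tower of surjections, so \cite[Theorem 3.5.8]{Wei} gives an exact sequence
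\begin{equation}\label{eq:milnor}
0\to R^1\varprojlim H^1(\Gamma,D_n)\to H^2(\Gamma,D)\to\varprojlim H^2(\Gamma,D_n)\to0.
\end{equation}

A \emph{gerbe} with band $D$ is an extension $\E$ of $\Gamma$ by $D(\bar F)$ given by a continuous $2$-cocycle. We write $\sigma_e\in\Gamma$ for the image of $e\in\E$. An $F$-homomorphism $D'\to D$ extends to a morphism of gerbes $\E'\to\E$ exactly when it sends the class of $\E'$ to that of $\E$. Two such extensions differ by an element of $Z^1(\Gamma,D)$.

A continuous $1$-cocycle $\E\to G(\bar F)$ is \emph{algebraic} if its restriction to $D(\bar F)$ comes from an algebraic homomorphism $D_n\to G$ over $\bar F$ for some $n$. The classes of such cocycles modulo $G(\bar F)$ form $H^1_\alg(\E,G)$. For a central $F$-subgroup $Z\subset G$, the subset $H^1(\E,Z\to G)$ consists of the classes whose restriction to $D$ lands in $Z$. This restriction depends only on the class, and the cocycle identity shows that it is defined over $F$.

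\begin{lem}\label{lem:coh}
Suppose that $X^*(D)$ has property (P).
\begin{itemize}
\item[(a)] For each $n$ the map $H^1(\Gamma,D_m)\to H^1(\Gamma,D_n)$ vanishes for large $m$, and $H^2(\Gamma,D)=\varprojlim H^2(\Gamma,D_n)$.
\item[(b)] A class in $H^2(\Gamma,D)$ is zero if it is killed by every $F$-homomorphism $D\to\Res_{L/F}\Gm$, for all finite $L/F$.
\item[(c)] If $\E$ has band $D$, the map $H^1_\alg(\E,G)\to H^1_\alg(\E',G)$ induced by a morphism $\E'\to\E$ depends only on the homomorphism of bands.
\end{itemize}
\end{lem}
\begin{proof}
Factor $X_n\to X^*(D)$ through a permutation lattice. The image of that lattice lies in some $X_m$, so the transition map factors as $D_m\to R\to D_n$ with $R$ an induced torus. Shapiro's lemma and Hilbert's Theorem 90 give $H^1(\Gamma,R)=0$. This proves the first claim of (a). It also forces the first term of \eqref{eq:milnor} to vanish, which proves the second. A class as in (b) dies in each such $R$, hence in each $D_n$, and so is zero by (a).

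For (c), let $\phi,\phi':\E'\to\E$ differ by $\alpha\in Z^1(\Gamma,D)$. Let $z$ be an algebraic cocycle whose restriction to $D$ factors through $D_n$. By (a) there is $d\in D(\bar F)$ such that $\alpha(\sigma)$ and $d^{-1}\sigma(d)$ have the same image in $D_n$ for all $\sigma$. Then
\[ z(\phi'(e))=z(d^{-1}\phi(e)d)=z(d)^{-1}\,z(\phi(e))\,\sigma_e(z(d)).\qedhere \]
\end{proof}

\begin{fct}\label{fct:cart}
For any morphism of gerbes $\phi:\E'\to\E$ with bands $D'$ and $D$, and any central $F$-subgroup $Z\subset G$, the natural map
\[ H^1(\E,Z\to G)\to H^1(\E',Z\to G)\times_{\Hom_F(D',Z)}\Hom_F(D,Z) \]
is bijective.
\end{fct}
\begin{proof}
Each element of $\E$ has the form $d\,\phi(e')$ with $d\in D(\bar F)$ and $e'\in\E'$. The pair $(d,e')$ is unique up to replacing it by $(d\,\phi(d')^{-1},d'e')$ with $d'\in D'(\bar F)$. Given a cocycle $z'$ of $\E'$ and $\nu\in\Hom_F(D,Z)$ with $z'|_{D'}=\nu\circ\phi$, the formula
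\[ z(d\,\phi(e'))=\nu(d)\,z'(e') \]
therefore defines a function on $\E$. It is continuous, as one sees by letting $e'$ run through a continuous section of $\E'\to\Gamma$. It is a cocycle because $\nu$ is central and equivariant, and it is the only cocycle that induces $(z',\nu)$. This bijection on cocycles respects the action of $G(\bar F)$, which fixes $\nu$.
\end{proof}

\subsection{Review of the classes $\xi^\ti$ and $\xi^\tr$}

For local $F$, let $\inv:\Br(F)\to\Q/\Z$ be the invariant map. A $\Gamma$-invariant element of any of our three modules is a constant function $q$. It is an $F$-rational character of the band, so it induces a map $q_*$ from $H^2$ of the band to $\Br(F)$. For global $F$, write $\res_v$ for the map $H^2(\Gamma,D(\bar F))\to H^2(\Gamma_v,D(\bar F_v))$. We take the following from the constructions of Kottwitz and Kaletha.

\begin{fct}\label{fct:classes}
\leavevmode
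\begin{itemize}
\item[(a)] For local $F$ and constant functions $q$ in $M^\ti$, respectively $M^\tr$, we have in $\Q/\Z$
\[ \inv(q_*\xi^\ti)=q,\qquad \inv(q_*\xi^\tr)=-q. \]
\item[(b)] For global $F$ and every place $v$, we have
\[ \res_v(\xi^\ti)=\loc_v(\xi^\ti_v),\qquad \res_v(\xi^\tr)=\loc_v(\xi^\tr_v). \]
\end{itemize}
\end{fct}

Part (a) restates the definitions. The character $1/[E:F]$ sends $\xi^\ti$ to the fundamental class of $E/F$ \cite[\S5]{Kot}. The pairing $(\xi,q)\mapsto\inv(q_*\xi)$ identifies $H^2(\Gamma,P^\tr)$ with the dual of $(M^\tr)^\Gamma\subset\Q/\Z$, and $\xi^\tr$ is defined to be the element $-1$; see \cite[Theorem 3.1 and \S3.2]{KalRI}.

Part (b) says that the two gerbes admit localization morphisms. For $\xi^\tr$ it is \cite[Corollary 3.3.8]{KalGRI}. For $\xi^\ti$ it is built into Tate's definition of the class \cite{Tate}; see \cite[\S\S6--7]{Kot}. Kottwitz works with a compatible system of classes at finite levels. By Lemmas \ref{lem:key} and \ref{lem:coh}(a), applied over $F$ and over $F_v$, this system defines a unique class $\xi^\ti$ and the identity passes to the limit.

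\subsection{The gerbe $\E^\tm$}

\begin{thm}\label{thm:agree}
For local and global $F$, we have $c_\ti(\xi^\ti)=c_\tr(\xi^\tr)$ in $H^2(\Gamma,\T^\tm)$.
\end{thm}
\begin{proof}
Let $\delta=c_\ti(\xi^\ti)-c_\tr(\xi^\tr)$. By Lemmas \ref{lem:key} and \ref{lem:coh}(b), it suffices to show that for each $F$-homomorphism $a:\T^\tm\to\Res_{L/F}\Gm$ the class
\[ a(\delta)\in H^2(\Gamma,\Res_{L/F}\Gm)=\Br(L) \]
vanishes.

Let $F$ be local. The norm $\Res_{L/F}\Gm\to\Gm$ induces the corestriction $\Br(L)\to\Br(F)$, which preserves invariants and is therefore injective \cite[XI, \S2]{Ser}. The composition of $a$ with the norm is an $F$-rational character of $\T^\tm$, that is, a constant function $q$. Since $c^\ti(q)=q$ and $c^\tr(q)=-q$, Fact \ref{fct:classes}(a) gives $\inv(q_*\delta)=q-q=0$. So $a(\delta)=0$.

Let $F$ be global. Fact \ref{fct:classes}(b) and the local case give $\res_v(\delta)=\loc_v(\delta_v)=0$ for every $v$. Hence $a(\delta)$ dies in $H^2(\Gamma_v,\Res_{L/F}\Gm)=\prod_{w|v}\Br(L_w)$ for every $v$. By the Albert--Brauer--Hasse--Noether theorem, $\Br(L)\to\prod_w\Br(L_w)$ is injective. So $a(\delta)=0$.
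\end{proof}

Let $\xi^\tm$ be the common image and $\E^\tm$ a gerbe in this class. Choose morphisms $\E^\ti\to\E^\tm\leftarrow\E^\tr$ that extend $c_\ti$ and $c_\tr$, and denote them by the same symbols.

\begin{cor}\label{cor:main}
Assertions (1), (2) and (3) of the introduction hold.
\end{cor}
\begin{proof}
Assertion (1) is Theorem \ref{thm:agree} together with the duals of Propositions \ref{pro:rig} and \ref{pro:iso}. Assertion (2) is Lemma \ref{lem:coh}(c), applied to $c_\ti$, to $c_\tr$ and to the identity of $\T^\tm$. The square \eqref{eq:square} is Cartesian by Fact \ref{fct:cart}. Its right vertical arrow is onto, because equivariant maps from the lattice $X^*(Z)$ lift to $M^\tm$ by Propositions \ref{pro:rig} and \ref{pro:iso}. The left vertical arrow is a base change of the right one, so it is onto as well.
\end{proof}

\subsection{Passage to a completion}

Let $F$ be global. A gerbe $\E$ with band $D$ yields a gerbe $\E_{F_v}$ over $F_v$, by pulling back to $\Gamma_v$ and pushing out to $D(\bar F_v)$. Morphisms and algebraic cocycles carry over to $\E_{F_v}$, since they are algebraic on the band \cite[\S2.10]{Kot}. For each of our gerbes, a localization map on $H^1_\alg$ is this base change followed by pull-back along a morphism $\E_v\to\E_{F_v}$ that extends $\loc_v$. The following is assertion (4).

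\begin{pro}\label{pro:loc}
There is a morphism $\E^\tm_v\to\E^\tm_{F_v}$ extending $\loc_v$. The resulting localization map does not depend on its choice, and makes the following diagram commute.
\[ \xymatrix{
H^1_\alg(\E^\ti,G)\ar[d]&H^1_\alg(\E^\tm,G)\ar[l]\ar[r]\ar[d]&H^1_\alg(\E^\tr,G)\ar[d]\\
H^1_\alg(\E^\ti_v,G)&H^1_\alg(\E^\tm_v,G)\ar[l]\ar[r]&H^1_\alg(\E^\tr_v,G)
} \]
\end{pro}
\begin{proof}
Applying $c_\ti$ to Fact \ref{fct:classes}(b) gives $\res_v(\xi^\tm)=\loc_v(\xi^\tm_v)$, so the morphism exists. In each square, the two paths are induced by morphisms into $\E^\tm_{F_v}$ that agree on bands. Since $M^\tm$ has property (P) as a $\Gamma_v$-module, Lemma \ref{lem:coh}(c) over $F_v$ gives both the independence and the commutativity.
\end{proof}

\subsection{The comparison in terms of linear algebra}

It remains to state (5) precisely and prove it. Let $F$ be local or global, let $T$ be a torus split by a finite Galois extension $E/F$, and put $Y=X_*(T)$ and $B=Y\otimes M^\ti_E$. In $\Z[\Gamma_{E/F}]$, let $I$ be the augmentation ideal and $N$ the sum of the group elements. Put $N^\natural=N/[E:F]$. Through $a\mapsto a_E$ we regard $Y\otimes\Lambda_\Q$ as a subgroup of $B\otimes\Q$. It meets $B$ in $Y\otimes\Lambda$. Define
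\begin{align*}
Y^\ti&=B/IB,\\
Y^\tm&=\{(\lambda,\mu)\in Y^\ti\times(Y\otimes\Lambda_\Q)\mid N\lambda=N\mu\},\\
Y^\tr&=\{x\in B+Y\otimes\Lambda_\Q\mid Nx=0\}/IB.
\end{align*}
For local $F$ we have $B=Y$, so $Y^\ti=Y_\Gamma$ and $Y^\tr$ is the torsion subgroup of $(Y\otimes\Q)/IY$. By \eqref{eq:frob} we view $\Hom_F(\T^\tm,T)$ inside $Y\otimes\Lambda_\Q$, and $\Hom_F(P^\tr,T)$ inside $Y\otimes(\Lambda_\Q/\Lambda)$.

Assertion (5) refers to two known isomorphisms, both functorial in $T$.
\begin{itemize}
\item Kottwitz's isomorphism $\iota^\ti:Y^\ti\to H^1_\alg(\E^\ti,T)$; see \cite[\S1 and Lemma 4.1]{Kot}. The restriction of $\iota^\ti(\lambda)$ to the band is $N\lambda\in(Y\otimes M^\ti)^\Gamma=\Hom_F(\T^\ti,T)$.
\item Kaletha's isomorphism $\iota^\tr:Y^\tr\to H^1_\alg(\E^\tr,T)$; see \cite[Theorem 4.8]{KalRI} and \cite[\S3.7]{KalGRI}, in the colimit over the finite subgroups of $T$. The restriction of $\iota^\tr(x)$ to the band is the class of $x$ in $(B+Y\otimes\Lambda_\Q)/B=Y\otimes(\Lambda_\Q/\Lambda)$.
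\end{itemize}
These sources use colimits over $E$, which makes no difference. Inflation identifies Kottwitz's colimit with $H^1_\alg(\E^\ti,T)$, since both are extensions of the kernel of $\Hom_F(\T^\ti,T)\to H^2(\Gamma,T)$ by $H^1(\Gamma,T)$. The group $Y^\ti$ is independent of $E$ \cite[\S8]{Kot}. Hence so is $Y^\tr$, which is the torsion subgroup of the push-out of $Y^\ti\leftarrow Y\otimes\Lambda\to Y\otimes\Lambda_\Q$.

\begin{pro}\label{pro:tn}
There is a functorial isomorphism $\iota^\tm:Y^\tm\to H^1_\alg(\E^\tm,T)$ that sends $(\lambda,\mu)$ to the unique class with pull-back $\iota^\ti(\lambda)$ to $\E^\ti$ and restriction $\mu$ to $\T^\tm$. The pull-back of this class to $\E^\tr$ is $\iota^\tr(\lambda-\mu)$.
\end{pro}
\begin{proof}
Under \eqref{eq:frob}, the element $y\otimes a\in Y\otimes\Lambda_\Q$ corresponds to $\sum_{\sigma\in\Gamma_{E/F}}\sigma y\otimes1_\sigma a$. By \eqref{eq:ciso}, composition with $c^\ti$ therefore sends $\mu\in Y\otimes\Lambda_\Q$ to $N\mu$. If $N\mu=N\lambda$, then $\mu\in\Hom_F(\T^\tm,T)$ by Fact \ref{fct:preimage}. So $Y^\tm$ is the fiber product in \eqref{eq:square} for $\E^\ti$ and $G=Z=T$. This gives $\iota^\tm$.

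The classes $c_\tr^*\iota^\tm(\lambda,\mu)$ and $\iota^\tr(\lambda-\mu)$ both restrict on $P^\tr$ to $-\mu$ modulo $Y\otimes\Lambda$. Their difference is thus a functorial homomorphism $Y^\tm\to H^1(\Gamma,T)$. Its target vanishes when $T$ is induced, so it suffices to lift $(\lambda,\mu)$ to an induced torus.

Choose an exact sequence $0\to Y'\to\tilde Y\to Y\to0$ with $\tilde Y$ free of finite rank over $\Z[\Gamma_{E/F}]$, and choose any lifts $\tilde\lambda$ and $\tilde\mu$. Then $N\tilde\lambda-N\tilde\mu$ lies in $(Y'\otimes M^\ti)^\Gamma\otimes\Q$. By Proposition \ref{pro:iso} and the first paragraph, it equals $N\mu'$ for some $\mu'\in Y'\otimes\Lambda_\Q$. The pair $(\tilde\lambda,\tilde\mu+\mu')\in\tilde Y^\tm$ is the required lift.
\end{proof}

\begin{cor}
For global $F$, the localization of $(\lambda,\mu)\in Y^\tm$ at $v$ is $(\lambda_v,\mu_v)$, where $\lambda_v$ is Kottwitz's localization of $\lambda$ and $\mu_v\in Y\otimes\Q$ is the $v$-component of $\mu$. In particular $\sum_v\mu_v=0$.
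\end{cor}
\begin{proof}
The first component is given by Proposition \ref{pro:loc}. The second is obtained by evaluating the map $f\mapsto f_v|_{\Gamma_v}$ of \S\ref{sub:maps} at $1$. The sum vanishes because $\mu\in Y\otimes\Lambda_\Q$.
\end{proof}

Finally let $F$ be local, and let $s:\T^\tm\to\T^\ti$ be dual to the inclusion $M^\ti\subset M^\tm$. As $s\circ c_\ti=\mathrm{id}$, the formula $d\,c_\ti(e)\mapsto s(d)\,e$ extends $s$ to a left inverse $s:\E^\tm\to\E^\ti$ of $c_\ti$.

By Fact \ref{fct:classes}(a), the only $F$-homomorphism $P^\tr\to\T^\ti$ that sends $\xi^\tr$ to $\xi^\ti$ is the one dual to $q\mapsto-q$. So for $p$-adic $F$ the morphism $s\circ c_\tr:\E^\tr\to\E^\ti$ agrees on bands with that of \cite[(3.13)]{KalRIBG}. The two then differ by an element of $Z^1(\Gamma,\T^\ti)$, and induce the same map on cohomology by Lemma \ref{lem:coh}(c).

\begin{cor}
For local $F$, the pull-back of $(\lambda,\mu)\in Y^\tm$ along $c_\ti\circ s\circ c_\tr$, minus its pull-back along $c_\tr$, is $\mu-N^\natural\mu\in Y^\tr$.
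\end{cor}
\begin{proof}
Pull-back along $c_\ti$ sends $(\lambda,\mu)$ to $\lambda$. Pull-back along $s$ sends $\lambda$ to $(\lambda,N^\natural\lambda)$, because $s\circ c_\ti=\mathrm{id}$ and \eqref{eq:embed} turns $N\lambda$ into the constant function $N^\natural\lambda$. By Proposition \ref{pro:tn}, the difference in question is $(\lambda-N^\natural\lambda)-(\lambda-\mu)$. This equals $\mu-N^\natural\mu$, since $N^\natural\lambda=N^\natural\mu$.
\end{proof}

This proves assertion (5) and completes the proof of the comparison theorem.

\end{document}
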